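# Optimal weights for time-frequency localization operators: a proof by lowering the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Riccardi's sharp bound for Gaussian time-frequency localization operators with weights in $L^p\cap L^q$, in every dimension and with all cases of equality. No sharp inequality is quoted. The concentration estimate that we need follows from one observation: a nonzero derivative of an extremal polynomial is again extremal after normalization. Young's inequality and the intermediate value theorem do the rest.

## 1. The theorem

For $z=(x,\omega)\in\mathbb R^{2d}$ and $f\in L^2(\mathbb R^d)$, put

$$\varphi_z(y)=2^{d/4}e^{2\pi i\omega\cdot y}e^{-\pi|y-x|^2},\qquad Vf(z)=\langle f,\varphi_z\rangle .$$

The localization operator $L_F=V^*FV$ with weight $F:\mathbb R^{2d}\to\mathbb C$ is given by

$$\langle L_Ff,g\rangle=\int F\,Vf\,\overline{Vg}.$$

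Integrals without a domain are over $\mathbb R^{2d}$ with Lebesgue measure, and $a_+=\max(a,0)$.

Fix $p,q\in(1,\infty)$ and $A,B>0$. Call $F$ *admissible* if $\|F\|_p\le A$ and $\|F\|_q\le B$. Write $\kappa_p=(p-1)/p$, and likewise $\kappa_q$. Set

$$r_p=\kappa_p^{\,d(\frac1q-\frac1p)}\Big(\frac pq\Big)^{d/q},\qquad r_q=\kappa_q^{\,d(\frac1q-\frac1p)}\Big(\frac pq\Big)^{d/p},\qquad G(s)=\int_0^s e^{-(d!\,\tau)^{1/d}}\,d\tau .$$

**Theorem** (Riccardi [14, Theorem 2.1]). *Define a constant $C$ and a weight $W$ as follows.*

**(i)** *If $B/A\ge r_p$, let $C=\kappa_p^{d\kappa_p}A$ and $W(z)=\kappa_p^{-d/p}A\,e^{-\pi|z|^2/(p-1)}$.*

**(i′)** *If $B/A\le r_q$, let $C=\kappa_q^{d\kappa_q}B$ and $W(z)=\kappa_q^{-d/q}B\,e^{-\pi|z|^2/(q-1)}$.*

**(ii)** *If $r_q<B/A<r_p$, there is exactly one pair $\lambda_1,\lambda_2>0$ for which the function*

$$u(t)=\frac1{d!}\Big(-\log(\lambda_1t^{p-1}+\lambda_2t^{q-1})\Big)_+^{\,d}$$

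*satisfies*

$$p\int_0^\infty t^{p-1}u(t)\,dt=A^p,\qquad q\int_0^\infty t^{q-1}u(t)\,dt=B^q. \tag{1}$$

*Let $C=\int_0^\infty G(u(t))\,dt$ and $W(z)=\psi(\pi|z|^2)$, where $\psi$ is the inverse of $t\mapsto-\log(\lambda_1t^{p-1}+\lambda_2t^{q-1})$.*

*In each case $W$ is admissible, and every admissible $F$ satisfies*

$$\|L_F\|\le C.$$

*Equality holds if and only if $F=e^{i\theta}W(\cdot-z_0)$ a.e. for some $\theta\in\mathbb R$ and $z_0\in\mathbb R^{2d}$. For such $F$, unit vectors $f,g$ satisfy $|\langle L_Ff,g\rangle|=\|L_F\|$ if and only if both are unimodular multiples of $\varphi_{z_0}$.*

### Previous work

The case of one constraint is the dual form of Lieb's inequality [9], whose extremizers were found by Carlen [2]. Nicola and Tilli [11] proved the Faber–Krahn inequality for $V$ using the coarea formula and the isoperimetric inequality. From it they deduced [12] the bound

$$\|L_F\|\le\int_0^\infty G\big(|\{|F|>t\}|\big)\,dt$$

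with its cases of equality, and they settled the case $q=\infty$.

Riccardi's proof takes these results as given and maximizes the right-hand side over distribution functions. It uses Helly's selection theorem and a rearrangement argument. Separate variations then give the form of the maximizer, the signs of the multipliers and the absence of a jump. A Jacobian computation gives uniqueness of the multipliers.

The underlying concentration estimate is Lemma 1 below, a form of the generalized Wehrl inequality. It has several known proofs:

- Lieb and Solovej [10] first proved it as a limit of their $SU(2)$ inequality.
- Frank [5] and Kulikov, Nicola, Ortega-Cerdà and Tilli [8] use isoperimetry, following [11] and Kulikov [7].
- De Palma [3] uses majorization for quantum channels; see also Abreu [1].
- De Philippis and Shenfeld [4] use volume-contracting transport maps.

The work closest in spirit to ours is that of Ramos [13]. He shows that local maximizers of the planar Faber–Krahn problem are discs, and combines this with a concentration–compactness profile decomposition to reprove the Nicola–Tilli theorem.

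### What is new

The theorem and the statement of Lemma 1 are known. The contribution is the proof, which simplifies both Riccardi's argument and the result on which it rests.

1. **The concentration estimate is proved by descent on the degree of a polynomial** (§3). The argument takes place in a finite-dimensional space, where maximizers exist automatically, and consists of one identity integrated over two sets. It needs no isoperimetry, coarea formula, transport, quantum channels, concentration–compactness or boundary regularity.
2. **The variational problem for distribution functions is removed** (§§4–5). Young's inequality treats all three regimes and their equality cases together. The multipliers exist by the intermediate value theorem, and their uniqueness follows from the equality case.

The claim in item 1 concerns the finite-dimensional descent. My comparison with [13] rests on its abstract, and I claim no priority for the integration-by-parts identity on its own. Passing from convex functionals to concentration bounds is an idea used in [5] and [1]. Reducing the equality case to $\max|Vf|=1$ is as in [5].

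## 2. Standard facts

Put $\gamma(z)=e^{-\pi|z|^2}$ and $\rho_f=|Vf|^2$. Gaussian integration gives $\int\gamma^a=a^{-d}$ for $a>0$, and $\rho_{\varphi_{z_0}}=\gamma(\cdot-z_0)$.

Identify $(x,\omega)$ with $x-i\omega\in\mathbb C^d$. The Fock space $\mathcal F$ is the Hilbert space of entire functions with inner product $\langle U_1,U_2\rangle=\int U_1\overline{U_2}\,\gamma$. We quote only the following textbook fact [6, §3.4].

**(a)** *The Bargmann transform $\mathcal B:L^2(\mathbb R^d)\to\mathcal F$ is unitary, $\rho_f=|\mathcal Bf|^2\gamma$, and the polynomials are dense in $\mathcal F$.*

It has two familiar consequences.

**(b)** *If $\|f\|_2=1$, then $\rho_f\le1$. If moreover $\sup\rho_f=1$, then $f$ is a unimodular multiple of some $\varphi_{z_0}$.*

The bound is the Cauchy–Schwarz inequality. Together with (a), it shows that $|Vf|$ is a uniform limit of functions $|P|\gamma^{1/2}$ with $P$ a polynomial. So $\rho_f$ is continuous, vanishes at infinity, and attains its supremum at some $z_0$. If that supremum is $1$, we have equality in $|\langle f,\varphi_{z_0}\rangle|\le1$.

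**(c)** *If $F\in L^p$ with $1<p<\infty$, then $L_F$ is bounded and $\|L_F\|=|\langle L_Ff,g\rangle|$ for some unit vectors $f,g$.*

For $f,g$ in the unit ball, $Vf\,\overline{Vg}$ has norm at most $1$ in $L^1$ and in $L^\infty$, hence in $L^{p'}$. This gives boundedness. Take a maximizing sequence with $f_n\rightharpoonup f$ and $g_n\rightharpoonup g$. Then $Vf_n\overline{Vg_n}\to Vf\,\overline{Vg}$ pointwise, and therefore weakly in $L^{p'}$. So $f,g$ attain the norm, and they must be unit vectors unless $L_F=0$.

## 3. Lowering the degree

**Lemma 1.** *If $\|f\|_2=1$ and $s>0$, then*

$$\int(\rho_f-s)_+\le\int(\gamma-s)_+ .$$

*Proof.* Put $J(U)=\int(|U|^2\gamma-s)_+$. By (a), we must show that $J(U)\le J(1)$ on the unit sphere of $\mathcal F$. On that sphere,

$$|J(U_1)-J(U_2)|\le\int|U_1-U_2|\,(|U_1|+|U_2|)\,\gamma\le2\|U_1-U_2\|.$$

By density, it suffices to treat the unit sphere of $\mathcal P_n$, the space of polynomials of total degree at most $n$.

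This sphere is compact. Among the maximizers of $J$ on it, choose one, $P$, **of least degree**. If $P$ is constant, we are done. Otherwise choose a complex derivative $\partial=\partial/\partial z_j$ with $\partial P\neq0$, and put

$$R=\partial P,\qquad S=\pi z_jR .$$

Both belong to $\mathcal P_n$. We show that $R/\|R\|$ is also a maximizer, which contradicts the choice of $P$.

*Step 1: a nonnegative form.* Let $\Omega=\{|P|^2\gamma>s\}$, a bounded open set, and let $\mu=\int_\Omega|P|^2\gamma$. Define a Hermitian form on $\mathcal P_n$ by

$$D(U_1,U_2)=\mu\int U_1\overline{U_2}\,\gamma-\int_\Omega U_1\overline{U_2}\,\gamma .$$

Since $J(P)=\mu-s|\Omega|$, every unit vector $U\in\mathcal P_n$ satisfies

$$J(P)\ \ge\ J(U)\ \ge\ \int_\Omega(|U|^2\gamma-s)\ =\ J(P)-D(U,U). \tag{2}$$

Thus $D$ is positive semidefinite. As $D(P,P)=0$, the Cauchy–Schwarz inequality for $D$ gives $D(P,S)=0$.

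*Step 2: one identity, integrated twice.* Since $\partial\overline R=0$ and $\partial\gamma=-\pi\bar z_j\gamma$, we have

$$\partial(P\overline R\gamma)=(R\overline R-P\overline S)\,\gamma . \tag{3}$$

The left side has integral zero over $\mathbb C^d$, because of the Gaussian decay.

It also has integral zero over $\Omega$. Indeed, $P$ has no zeros on the closure of $\Omega$, so

$$v=(|P|^2\gamma-s)\,\overline{(R/P)}=P\overline R\gamma-s\,\overline{(R/P)}$$

is smooth near that closure. The second expression gives $\partial v=\partial(P\overline R\gamma)$, because $\overline{(R/P)}$ is antiholomorphic. The first shows that $v=0$ on the boundary of $\Omega$. A line parallel to a real coordinate axis meets $\Omega$ in at most countably many disjoint bounded open intervals, and $v$ vanishes at their endpoints. Hence $\int_\Omega\partial v=0$, by the fundamental theorem of calculus and Fubini's theorem.

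The two integrals of (3) give

$$D(R,R)=D(P,S)=0.$$

By (2), $R/\|R\|$ is a maximizer, and its degree is smaller than that of $P$. ∎

## 4. A comparison principle

**Lemma 2.** *Let $h$ be an increasing homeomorphism of $[0,\infty)$, and put*

$$H(a)=\int_0^ah(t)\,dt,\qquad W=h^{-1}\circ\gamma,\qquad C=\int W\gamma .$$

*Let $F\in L^p$, $1<p<\infty$, satisfy $\int H(|F|)\le\int H(W)$. Then $\|L_F\|\le C$, with equality if and only if $F=e^{i\theta}W(\cdot-z_0)$ a.e. for some $\theta,z_0$. For such $F$, unit vectors $f,g$ satisfy $|\langle L_Ff,g\rangle|=C$ if and only if both are unimodular multiples of $\varphi_{z_0}$.*

*Proof.* The function $W$ is continuous and attains its maximum only at $0$. Also $H(W)\le W\,h(W)=W\gamma$, so $\int H(W)\le C<\infty$.

For $a,b\ge0$ we have Young's inequality

$$ab-H(a)=\int_0^a(b-h(t))\,dt\le\int_0^\infty(b-h(t))_+\,dt,$$

with equality exactly when $a=h^{-1}(b)$. Let $f$ be a unit vector. Young's inequality, Tonelli's theorem and Lemma 1 give

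$$
\begin{aligned}
\int|F|\rho_f&\le\int H(|F|)+\int_0^\infty\!\!\int(\rho_f-h(t))_+\,dz\,dt\\
&\le\int H(W)+\int_0^\infty\!\!\int(\gamma-h(t))_+\,dz\,dt=\int W\gamma=C.
\end{aligned}\tag{4}
$$

Suppose that $\int|F|\rho_f=C$. Then $|F|=h^{-1}\circ\rho_f$ a.e., and

$$\int(\rho_f-h(t))_+=\int(\gamma-h(t))_+\qquad\text{for a.e. }t>0.$$

The right side is positive whenever $h(t)<1$, so $\sup\rho_f=1$. By (b), $f$ is a unimodular multiple of some $\varphi_{z_0}$. Hence $|F|=W(\cdot-z_0)$ a.e. In particular, $F$ determines $z_0$.

For unit vectors $f,g$, (4) now gives

$$|\langle L_Ff,g\rangle|\le\frac12\int|F|\rho_f+\frac12\int|F|\rho_g\le C .$$

If $|\langle L_Ff,g\rangle|=C$, then both $f$ and $g$ give equality in (4). So they are unimodular multiples of the same $\varphi_{z_0}$, and $|F|=W(\cdot-z_0)$ a.e. The equality then reads

$$\Big|\int F\,\gamma(\cdot-z_0)\Big|=\int|F|\,\gamma(\cdot-z_0),$$

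which forces $F$ to have constant phase a.e.

Conversely, such $F,f,g$ give $|\langle L_Ff,g\rangle|=\int W\gamma=C$. Since the norm is attained by (c), all the assertions follow. ∎

## 5. Proof of the theorem

For $\lambda=(\lambda_1,\lambda_2)\in[0,\infty)^2\setminus\{0\}$, let

$$h_\lambda(t)=\lambda_1t^{p-1}+\lambda_2t^{q-1},\qquad W_\lambda=h_\lambda^{-1}\circ\gamma .$$

With $h=h_\lambda$ we have

$$\int H(|F|)=\frac{\lambda_1}p\|F\|_p^p+\frac{\lambda_2}q\|F\|_q^q .$$

So Lemma 2 applies to every admissible $F$ as soon as

$$W_\lambda\text{ is admissible},\qquad\|W_\lambda\|_p=A\ \text{ if }\lambda_1>0,\qquad\|W_\lambda\|_q=B\ \text{ if }\lambda_2>0. \tag{5}$$

It remains to find such a $\lambda$, to identify $W_\lambda$ and $\int W_\lambda\gamma$ with the stated $W$ and $C$, and to prove uniqueness in (ii). We use the scaling rule

$$cW_\lambda=W_{(c^{1-p}\lambda_1,\;c^{1-q}\lambda_2)}\qquad(c>0). \tag{6}$$

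**Cases (i) and (i′).** Since $W_{(1,0)}=\gamma^{1/(p-1)}$, we have

$$\|W_{(1,0)}\|_p^p=\int W_{(1,0)}\gamma=\kappa_p^d,\qquad\|W_{(1,0)}\|_q^q=\Big(\frac{p-1}q\Big)^d .$$

The same formulas hold for $W_{(0,1)}$ with $p$ and $q$ exchanged. Hence

$$\frac{\|W_{(1,0)}\|_q}{\|W_{(1,0)}\|_p}=r_p,\qquad\frac{\|W_{(0,1)}\|_q}{\|W_{(0,1)}\|_p}=r_q. \tag{7}$$

In case (i), the weight $W=\kappa_p^{-d/p}A\,W_{(1,0)}$ is a $W_\lambda$ with $\lambda_2=0$, by (6). It has $\|W\|_p=A$ and $\|W\|_q=r_pA\le B$, so (5) holds. Also $\int W\gamma=\kappa_p^{d\kappa_p}A$, as required. Case (i′) is symmetric.

**Case (ii): existence.** Consider $w_\sigma=W_{(1-\sigma,\sigma)}$ for $0\le\sigma\le1$. The function $h_{(1-\sigma,\sigma)}(t)$ is jointly continuous and strictly increasing in $t$, so $w_\sigma(z)$ is continuous in $\sigma$.

Let $m=\max(p,q)$. Then $h_{(1-\sigma,\sigma)}(t)\ge t^{m-1}$ on $[0,1]$, and hence $0<w_\sigma\le\gamma^{1/(m-1)}$. By dominated convergence, the ratio $\|w_\sigma\|_q/\|w_\sigma\|_p$ is continuous on $[0,1]$. By (7), it equals $B/A$ for some $\sigma\in(0,1)$. Rescaling by (6), we obtain $\lambda_1,\lambda_2>0$ with

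$$\|W_\lambda\|_p=A,\qquad\|W_\lambda\|_q=B. \tag{8}$$

Thus (5) holds.

**Case (ii): the formulas.** For any positive pair $\lambda$ we have $W_\lambda(z)=\psi(\pi|z|^2)$ by definition. A ball of radius $r$ in $\mathbb R^{2d}$ has volume $(\pi r^2)^d/d!$. So the set

$$\{W_\lambda>t\}=\{\gamma>h_\lambda(t)\}$$

is the centred ball of volume $u(t)$. By the layer-cake formula, (8) is equivalent to (1). In polar coordinates, $G(s)$ is the integral of $\gamma$ over the centred ball of volume $s$. Therefore

$$\int W_\lambda\gamma=\int_0^\infty\!\!\int_{\{W_\lambda>t\}}\gamma\,dz\,dt=\int_0^\infty G(u(t))\,dt .$$

**Case (ii): uniqueness.** Suppose that two positive pairs $\lambda,\lambda'$ satisfy (8). By Lemma 2, both $W_\lambda$ and $W_{\lambda'}$ maximize $\|L_F\|$ among admissible weights, and so each is a translate of the other. Both have their only maximum at $0$, so they are equal.

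Hence $h_\lambda=h_{\lambda'}$ on the range of $W_\lambda$, which is the interval $(0,T]$ with $h_\lambda(T)=1$. In case (ii) we have $p\ne q$, since $p=q$ gives $r_p=r_q=1$. So $t^{p-1}$ and $t^{q-1}$ are linearly independent on $(0,T]$, and $\lambda=\lambda'$. ∎

**Remark.** For $d=1$ we have $G(u(t))=(1-h_\lambda(t))_+$. The constant in (ii) is then

$$C=T-\frac{\lambda_1}pT^p-\frac{\lambda_2}qT^q,$$

which is the form stated in [14, Theorem 1.3].

## References

1. L. D. Abreu, *The isoperimetric inequality for the Ky Fan norm*, arXiv:2607.28376.
2. E. A. Carlen, *Some integral identities and inequalities for entire functions and their application to the coherent state transform*, J. Funct. Anal. 97 (1991), 231–249.
3. G. De Palma, *The Wehrl entropy has Gaussian optimizers*, Lett. Math. Phys. 108 (2018), 97–116.
4. G. De Philippis and Y. Shenfeld, *Optimal transport maps, majorization, and log-subharmonic measures*, arXiv:2411.12109.
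5. R. L. Frank, *Sharp inequalities for coherent states and their optimizers*, Adv. Nonlinear Stud. 23 (2023); arXiv:2210.14798.
6. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
7. A. Kulikov, *Functionals with extrema at reproducing kernels*, Geom. Funct. Anal. 32 (2022), 938–949.
8. A. Kulikov, F. Nicola, J. Ortega-Cerdà and P. Tilli, *A monotonicity theorem for subharmonic functions on manifolds*, arXiv:2212.14008.
9. E. H. Lieb, *Proof of an entropy conjecture of Wehrl*, Comm. Math. Phys. 62 (1978), 35–41.
10. E. H. Lieb and J. P. Solovej, *Proof of an entropy conjecture for Bloch coherent spin states and its generalizations*, Acta Math. 212 (2014), 379–398.
11. F. Nicola and P. Tilli, *The Faber–Krahn inequality for the short-time Fourier transform*, Invent. Math. 230 (2022), 1–30.
12. F. Nicola and P. Tilli, *The norm of time-frequency and wavelet localization operators*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2207.08624.
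13. J. P. G. Ramos, *Eigenfunctions, free boundaries, and time-frequency localization*, arXiv:2607.21590.
14. F. Riccardi, *A new optimal estimate for the norm of time-frequency localization operators*, J. Funct. Anal. 287 (2024), 110523; arXiv:2311.06525. Theorem numbers refer to the arXiv version.
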